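\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{Critical Charge and Stability of Point Charges in Planar Born-Infeld-Chern-Simons Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We classify the static, rotationally symmetric, decaying fields of three-dimensional Born-Infeld electrodynamics with a Chern-Simons term, and we decide which of them are stable. There is exactly one solution for each point charge $q$, however large, and there is no source-free soliton among them. The magnetic field $H$ at the charge increases with $q$ without bound. It equals the Born-Infeld constant $b$ at a single critical charge $q_c$, for which we give explicit bounds. For $|q|\le q_c$ the solution is the unique minimizer of the energy, with no symmetry assumed, and it has no growing modes. For $|q|>q_c$ the electric field exceeds $b$ in a disc around the charge, and there is an exponentially growing mode for every sufficiently large azimuthal number.
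\end{abstract}

\maketitle

\section{Introduction}

Born-Infeld electrodynamics \cite{BI} was designed to give a point charge a finite self-energy. Much of its present interest comes from its role as the effective gauge theory on a D-brane \cite{Gibbons}. Its purely electric sector obeys the bound $|{\bf E}|\le b$ and has been studied in depth by convex methods \cite{Kiessling,BIMM}. When a magnetic field is present, the theory requires only $|{\bf E}|^2<b^2+B^2$, and the energy is no longer a convex function of the fields.

In three space-time dimensions, a Chern-Simons term \cite{DJT} with coefficient $\kappa$ attaches magnetic flux to every charge, so this situation cannot be avoided. De Assis, Gaete, Helay\"el-Neto and Vellozo \cite{AGHV} studied the resulting magnetostatic field of a point charge. Assuming that $D$ is singular at the charge, they inferred the limits $E\to b$, $H\to b$ and $B\to0$ there, and they joined them numerically to a Bessel tail. The lowest nonlinear correction to the static potential had been computed by Gaete \cite{Gaete}. More recently, Nastase and Sonnenschein \cite{NS} argued from trial expansions at the origin that the same equations have a finite-energy soliton with no delta-function source. Where $|H|<b$, the static equation describes a weighted maximal surface, and the local singularities of such surfaces are studied in \cite{MMS}. To our knowledge, global existence, uniqueness and stability of the point charge have not been established.

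We settle these three questions for all charges. In Section II we prove that there is exactly one static, rotationally symmetric, decaying solution for each $q$. Every nonzero one has a point source, so the soliton proposed in \cite{NS} does not exist in this class. The limit $H\to b$ of \cite{AGHV} holds for only one positive charge $q_c$, and
\begin{equation}
\frac{2\pi}{\sqrt6}\,\frac{b}{|\kappa|}<q_c<\frac{2\pi}{\sqrt2}\,\frac{b}{|\kappa|}.
\end{equation}
The solutions continue smoothly beyond $q_c$, into the range where the energy is not convex. In Section III we prove that $q_c$ is the exact threshold of stability: growing modes exist if and only if $|q|>q_c$.

Several of the ideas we use come from elsewhere. Comparing a variation with the generator of dilations is a classical device in uniqueness proofs for radial solutions \cite{Kwong}. The energy inequality of Section III~A is the convex duality familiar from Born-Infeld electrostatics \cite{Kiessling,BIMM}. The mechanism of the instability is Friedman's ergoregion instability \cite{Friedman}, which was analysed by WKB methods in \cite{CS} and numerically for fluid vortices in \cite{OCC}. Moschidis \cite{Moschidis} proved a version of it for scalar waves, in the form of unbounded energy growth. His theorem does not cover our problem, which has a singular centre and a mass gap, and it does not produce exponentially growing modes. We obtain these by the Pontryagin-space approach to Klein-Gordon equations \cite{LNT,Gerard}.

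\section{Three-dimensional topologically massive Born-Infeld point charges}

With a charge $q$ fixed at the origin, the field equations are
\begin{equation}
\partial_tB+\epsilon_{ij}\partial_iE_j=0,\qquad
\partial_tD_i=\epsilon_{ij}(\partial_jH+\kappa E_j),\qquad
\nabla\cdot{\bf D}+\kappa B=q\,\delta^2({\bf x}). \label{field}
\end{equation}
We measure fields in units of $b$, lengths and times in units of $1/|\kappa|$, and charges in units of $b/|\kappa|$. After a reflection if necessary, $b=\kappa=1$. The energy is
\begin{equation}
{\cal E}=\int{\cal H}\,d^2x,\qquad {\cal H}=\sqrt{(1+|{\bf D}|^2)(1+B^2)}-1 .
\end{equation}
The constitutive relations ${\bf E}=\partial{\cal H}/\partial{\bf D}$ and $H=\partial{\cal H}/\partial B$ read
\begin{equation}
{\bf D}=S{\bf E},\qquad H=SB,\qquad S=\sqrt{1+|{\bf D}|^2-H^2}=\frac1{\sqrt{1-|{\bf E}|^2+B^2}}>0 .
\end{equation}
They imply
\begin{equation}
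1-|{\bf E}|^2=(1-H^2)/S^2. \label{EH}
\end{equation}

By a \emph{radial solution} we mean a static, rotationally invariant $C^1$ solution in the punctured plane whose fields tend to zero at infinity. Nothing is assumed at the origin. For such a solution ${\bf E}=-\nabla H$, so ${\bf E}=E(r)\hat r$ and ${\bf D}=D(r)\hat r$. Put
\begin{equation}
P=rD,\qquad W=rS=\sqrt{P^2+r^2(1-H^2)},\qquad \Lambda=r^2+P^2 .
\end{equation}
Equations (\ref{field}) become the Hamiltonian system
\begin{equation}
H'=-\frac PW=-\partial_PW,\qquad P'=-\frac{r^2H}W=\partial_HW . \label{ode}
\end{equation}
Changing the sign of all fields and of $q$ is a symmetry.

\subsection{The fields far from and close to the charge}

Consider a nonzero solution of (\ref{ode}) on an interval $(r_*,\infty)$, with $H,D\to0$ at infinity. The equations give $(S^2)'=-2D^2/r$, and hence
\begin{equation}
S^2-1=D^2-H^2=2\int_r^\infty\frac{D^2}{s}\,ds . \label{S}
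\end{equation}
If the integral vanished for some $r$, then $D$ and $H$ would vanish on a half-line, and so everywhere. Thus $|D|>|H|$, and we may take $D>0$. Then $H$ decreases to zero, and
\begin{equation}
0<H<D,\qquad S>1,\qquad H'<0,\qquad P'<0 . \label{signs}
\end{equation}

We first determine the tail. Since $(H+D)'\le-(H+D)/S$ and $S\to1$, the fields decay exponentially. The quantity $\gamma=1-1/S\le D^2/2$ is then integrable at infinity, and the same inequality gives $H+D=O(e^{-r})$. Expand the fields in the solutions of the linear theory, which are modified Bessel functions:
\begin{equation}
(H,P)=\alpha\,(K_0,rK_1)+\tilde\alpha\,(I_0,-rI_1),\qquad
\alpha=PI_0+rHI_1,\qquad \tilde\alpha=rHK_1-PK_0 .
\end{equation}
From (\ref{ode}), $\alpha'=\gamma(rHI_0+PI_1)$ and $\tilde\alpha'=\gamma(PK_1-rHK_0)$. So $\alpha$ increases to a finite limit $a>0$, while $\tilde\alpha\to0$, and
\begin{equation}
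\alpha=a-\int_r^\infty\gamma\,(sHI_0+PI_1)\,ds,\qquad
\tilde\alpha=-\int_r^\infty\gamma\,(PK_1-sHK_0)\,ds . \label{tail}
\end{equation}

Conversely, regard (\ref{tail}) as a fixed-point problem in the norm $\sup_{r\ge R}(|\alpha|+e^{2r}|\tilde\alpha|)$. The function $\gamma$ is smooth in $(D,H)$ and vanishes quadratically at zero. On any fixed ball, the integral terms therefore have size and Lipschitz constant $O(e^{-2R})$. For $a$ in a bounded set and $R$ large, the contraction principle gives a unique solution, which is $C^1$ in $a$ in this norm. Every decaying solution has finite norm by (\ref{tail}). Hence there is exactly one tail for each $a>0$. With a dot denoting $\partial/\partial a$, we have, as $r\to\infty$,
\begin{equation}
(H,P)\sim a\,(K_0,rK_1),\qquad (\dot H,\dot P)\sim(K_0,rK_1). \label{asym}
\end{equation}
By (\ref{ode}), all $r$-derivatives of $H$ and $P$ also decay exponentially.

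We now continue the tail inwards. As long as the solution exists, $S>1$, so that $|H'|\le P/r$ and $|P'|\le rH$. It can therefore neither blow up nor reach $S=0$ at a positive radius. For $r\le1$, we use $P\ge P(1)$ in (\ref{S}) to obtain
\begin{equation}
W^2\ge r^2+P(1)^2(1-r^2)\ge\min\{1,P(1)^2\}.
\end{equation}
On $(0,1]$, the pair $(H,P)$ thus solves a linear system with bounded coefficients. It has finite limits
\begin{equation}
H_0=H(0)>0,\qquad Q=P(0)=W(0)>0 .
\end{equation}
The right-hand side of (\ref{ode}) is analytic near $(r,H,P)=(0,H_0,Q)$. So $H$ and $P$ are analytic on $[0,\infty)$ and are $C^1$ in $a$ there. Their Taylor expansions give
\begin{equation}
H=H_0-r+O(r^3),\quad D=\frac Qr+O(r^2),\quad
E=1-\frac{1-H_0^2}{2Q^2}\,r^2+O(r^3),\quad B=\frac{H_0}{Q}\,r+O(r^2). \label{origin}
\end{equation}
Equations (\ref{field}) hold in the whole plane, as distributions, with $q=2\pi Q\ne0$.

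Note that $1-E^2$ and $B^2$ are in general of the same order $r^2$. The value $H_0=1$ was obtained in \cite{AGHV} by dropping the first against the second in the constitutive relation. In fact that relation places no restriction on $H_0$.

\subsection{Uniqueness of the solution with a given charge}

We must show that $a\mapsto Q$ is a bijection of $(0,\infty)$. First, $\alpha$ increases from $\alpha(0)=Q$ to $a$. Since $rH<P$ and $I_1<I_0$, we have $\alpha'\le\gamma\alpha$. Moreover $S^2<1+Q^2/r^2$, so that
\[
\int_0^\infty\gamma\,dr<\int_0^\infty\Big(1-\frac r{\sqrt{r^2+Q^2}}\Big)dr=Q .
\]
It follows that
\begin{equation}
Q<a<Q\,e^{Q}. \label{aQ}
\end{equation}
Thus $Q\to0$ as $a\to0$, and $Q\to\infty$ as $a\to\infty$.

Next we prove monotonicity. Differentiating (\ref{ode}) and (\ref{S}) with respect to $a$ gives
\begin{equation}
\dot H'=-\frac{r^2}{W^3}\big[HP\dot H+(1-H^2)\dot P\big],\qquad
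\dot P'=-\frac{r^2}{W^3}\big[\Lambda\dot H-HP\dot P\big], \label{var}
\end{equation}
\begin{equation}
S\dot S=\frac{P\dot P}{r^2}-H\dot H=2\int_r^\infty\frac{P\dot P}{s^3}\,ds . \label{Sdot}
\end{equation}
Where $H>1$, the coefficient $1-H^2$ has the wrong sign for a comparison principle. To get around this, introduce the positive functions
\[
X=H-rH',\qquad Y=2P-rP' .
\]
Substitution shows that $(X,Y)$ solves (\ref{var}) with the terms $r^2P/W^3$ and $r^4H/W^3$ added to the first and second right-hand sides. The matrix of (\ref{var}) is traceless, so
\[
(Y\dot H-X\dot P)'=\frac{r^2}{W^3}\big(r^2H\dot H-P\dot P\big)=-\frac{r\dot S}{S^2}.
\]
Integrating from infinity,
\begin{equation}
Y\dot H-X\dot P=\int_r^\infty\frac{s\,\dot S}{S^2}\,ds . \label{wr}
\end{equation}

By (\ref{asym}), $\dot H$ and $\dot P$ are positive for large $r$. Let $(r_*,\infty)$, with $r_*\ge0$, be the largest interval on which both are positive. On it $\dot S>0$ by (\ref{Sdot}). Then (\ref{wr}) gives $Y\dot H>X\dot P\ge0$ at $r_*$, so $\dot H(r_*)>0$. By the second equation in (\ref{var}), the function $\dot P\exp(-\int_{r_*}^r s^2HPW^{-3}ds)$ is strictly decreasing on $[r_*,\infty)$, so $\dot P(r_*)>0$ as well.

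Hence $r_*=0$. At the origin $X=H_0$ and $Y=2Q$, and we conclude that
\begin{equation}
\dot Q>0,\qquad 2Q\dot H_0>H_0\dot Q . \label{mono}
\end{equation}
Together with (\ref{aQ}), the first inequality shows that each charge occurs exactly once. The second shows that $H_0^2/Q$ is strictly increasing. In particular, $H_0$ increases strictly from $0$ to $\infty$ with the charge.

\subsection{Setting bounds on the critical charge and the energy}

Define $q_c=2\pi Q_c$ by the condition $H_0=1$. For $0<q\le q_c$ we have $H<1$ at every $r>0$, and so $E<1$ by (\ref{EH}). For $q>q_c$ there is a radius $r_e>0$ with $H(r_e)=1$, and both $H$ and $E$ exceed $1$ for $0<r<r_e$.

To locate $q_c$, use $H$ as the independent variable. From (\ref{ode}), $P\,dP=r^2H\,dH$, so
\begin{equation}
Q^2=2\int_0^{H_0}r^2H\,dH .
\end{equation}
For the critical solution, (\ref{EH}) gives $E^2-H^2=(1-H^2)(1-S^{-2})>0$. Thus $H<-H'<1$, which integrates to $1-H<r<\ln(1/H)$. Therefore
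\begin{equation}
\frac16=2\int_0^1(1-H)^2H\,dH<Q_c^2<2\int_0^1H\ln^2\!H\,dH=\frac12 . \label{Qc}
\end{equation}

For large charges, set $\tau=\int_0^r ds/W$, which ranges over $[0,\infty)$. Then
\[
\frac{d^2r}{d\tau^2}=(1-H^2)\,r,\qquad \frac{dH}{d\tau}=-P\ge-Q .
\]
So $H\ge H_0/2$ for $\tau\le H_0/2Q$. Since $r>0$ for $\tau>0$, Sturm's comparison theorem gives $H_0/2Q\le\pi/\sqrt{H_0^2/4-1}$ whenever $H_0>2$. That is,
\begin{equation}
H_0\sqrt{H_0^2-4}\le4\pi Q .
\end{equation}
The increasing function $H_0^2/Q$ thus has a finite positive limit as $Q\to\infty$.

Since $rB=-P'$, the flux is $2\pi\int_0^\infty rB\,dr=q$. The angular momentum has magnitude $2\pi\int_0^\infty r^2DB\,dr=q^2/4\pi$. For the energy we have $r{\cal H}=\Lambda/W-r$, and (\ref{ode}) gives
\[
3r{\cal H}=(rW-2HP-r^2)'-r\gamma,\qquad r\dot{\cal H}=-(H\dot P)' .
\]
Integrating both identities over $r$ yields
\begin{equation}
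0<{\cal E}<\tfrac23\,qH_0,\qquad \frac{d{\cal E}}{dq}=H_0 . \label{energy}
\end{equation}
Hence ${\cal E}(q)=\int_0^qH_0\,dq'$. This is strictly convex in $q$, and ${\cal E}/q^{3/2}$ inherits the monotonicity and boundedness of $H_0/\sqrt q$. We collect the results of this section.

\medskip\noindent\textbf{Theorem 1.} \emph{Every nonzero radial solution has a nonzero point charge at the origin, and for every real $q$ there is exactly one radial solution with charge $q$. For $q=2\pi Q>0$:}

\emph{(i) The fields $E$, $D$, $B$, $H$ are positive and satisfy (\ref{origin}) at the charge. At infinity $H\sim aK_0(r)$ and $D\sim aK_1(r)$, with $Q<a<Qe^Q$.}

\emph{(ii) The central value $H_0$ increases strictly from $0$ to $\infty$ with $q$. It equals $1$ at a single charge $q_c$, and $2\pi/\sqrt6<q_c<2\pi/\sqrt2$. The electric field exceeds $1$ somewhere if and only if $q>q_c$.}

\emph{(iii) The flux is $q$, and the angular momentum has magnitude $q^2/4\pi$. The energy is finite and strictly convex in $q$, with $d{\cal E}/dq=H_0$. The ratio ${\cal E}/q^{3/2}$ increases to a finite limit as $q\to\infty$.}

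\section{Stability of the topologically massive Born-Infeld point charge}

Fix $q>0$ and define the following functions of the static solution, all positive for $r>0$:
\begin{equation}
A=\frac{r^2\Lambda}{W^3},\qquad C=\frac{r^2}{W\Lambda},\qquad G=\frac W{r^2},\qquad \Omega=\frac{HP}\Lambda .
\end{equation}
The functions $A/r^2$, $C/r^2$, $r^2G$ and $\Omega$ are analytic and positive at $r=0$. At infinity, $A-r$, $C-1/r$, $G-1/r$ and $\Omega$ decay exponentially with all their derivatives. Since $W^2=\Lambda-r^2H^2$,
\begin{equation}
AG=\frac\Lambda{W^2}\ge1,\qquad \frac CA-\Omega^2=\frac{1-H^2}\Lambda . \label{ids}
\end{equation}

Consider perturbations with integer azimuthal number $m$,
\begin{equation}
(\delta D_r,\,\delta D_\theta,\,\delta B,\,\delta E_r,\,\delta E_\theta,\,\delta H)
=\Big(\frac pr,\ iG\psi,\ \frac fr,\ \chi,\ \frac{i\psi}r,\ \eta\Big)\,e^{-i(\omega t+m\theta)},
\end{equation}
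where we have used $\delta D_\theta=S\,\delta E_\theta$. The component $\delta D_\theta$ changes $|{\bf D}|$ only at second order. The other two constitutive relations therefore follow by linearizing $E=\partial_PW$ and $rB=-\partial_HW$:
\begin{equation}
\eta=f/A+\Omega p,\qquad \chi=Cp+\Omega f . \label{lc}
\end{equation}
Faraday's law, the two components of Amp\`ere's law, and Gauss's law become, in this order,
\begin{equation}
\psi'=\omega f-m\chi,\qquad \psi=m\eta-\omega p,\qquad \eta'=-\chi-\omega G\psi,\qquad p'=-f-mG\psi . \label{lin}
\end{equation}
A \emph{growing mode} is a nonzero solution of (\ref{lc}) and (\ref{lin}) on $r>0$ with ${\rm Im}\,\omega>0$ and
\begin{equation}
\int_0^\infty\big(C|p|^2+|f|^2/A+G|\psi|^2\big)\,dr<\infty . \label{norm}
\end{equation}
Up to a constant factor, this integral is the second variation of the energy without its cross term. No further boundary condition is imposed.

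\subsection{Charges up to the critical value}

Let $q\le q_c$, so that $|{\bf E}|<1$ and $H<1$ away from the origin. Let $(\tilde{\bf D},\tilde B)$ be any configuration of finite energy, with no symmetry, that satisfies $\nabla\cdot\tilde{\bf D}+\tilde B=q\delta^2$. Two applications of the Cauchy-Schwarz inequality give
\begin{equation}
\sqrt{(1+|\tilde{\bf D}|^2)(1+\tilde B^2)}\ \ge\ {\bf E}\cdot\tilde{\bf D}+\sqrt{1-|{\bf E}|^2+\tilde B^2}
\ \ge\ {\bf E}\cdot\tilde{\bf D}+H\tilde B+\sqrt{(1-|{\bf E}|^2)(1-H^2)} . \label{cal}
\end{equation}
Equality holds throughout exactly when $(\tilde{\bf D},\tilde B)=({\bf D},B)$.

Finite energy implies that $\tilde{\bf D}$ and $\tilde B$ lie in $L^1+L^2$. The function $H$ is Lipschitz, and it decays exponentially together with its gradient. After mollifying and cutting off, we may therefore use $H$ as a test function in Gauss's law. This gives
\[
\int({\bf E}\cdot\tilde{\bf D}+H\tilde B)\,d^2x=qH_0,
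\]
which is the same for all competitors. Integrating (\ref{cal}) now shows that the radial solution is the unique minimizer of the energy.

To exclude growing modes, note that (\ref{ids}), (\ref{lc}) and (\ref{lin}) imply
\begin{equation}
{\rm Im}\,(\psi\bar\eta)'=({\rm Im}\,\omega)\Big[A|\eta|^2+\frac{A(1-H^2)}\Lambda|p|^2+G|\psi|^2\Big]. \label{flux}
\end{equation}
The ratio $A\Omega^2/C$ is bounded, so (\ref{norm}) makes $A|\eta|^2$ integrable. Since $AG\ge1$, the product $\psi\bar\eta$ is then integrable, and it tends to zero along a sequence $r\to\infty$.

Near the origin, (\ref{norm}) shows that $r\eta$ and $\psi'/r=[(\omega-m\Omega)f-mCp]/r$ are square integrable. So $\psi$ has a limit at $r=0$. The limit is zero because $G$ is not integrable, and hence $\psi=O(r^{3/2})$. Also $r^{3/2}\eta\to0$ along a sequence, since otherwise $r\eta$ would not be square integrable. Thus $\psi\bar\eta$ tends to zero along a sequence $r\to0$ too.

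The right-hand side of (\ref{flux}) therefore has zero integral. For $H<1$ the bracket is positive definite, so ${\rm Im}\,\omega>0$ forces the mode to vanish.

\subsection{Charges above the critical value}

Let $q>q_c$ and $m\ge1$. Below, $c_1,c_2,\dots$ are positive constants that depend only on $q$.

\medskip\noindent\emph{Reduction to one equation.} Put
\begin{equation}
\sigma=\omega-m\Omega,\qquad k=\frac1{A+m^2G},\qquad \mu=Ak,\qquad w=AGk\ge k .
\end{equation}
By (\ref{lc}), the first two equations in (\ref{lin}) read $\psi'=\sigma f-mCp$ and $\psi=mf/A-\sigma p$. Solving the second of these together with Gauss's law gives
\begin{equation}
\psi=-mkp'-\mu\sigma p,\qquad f=-\mu p'+mw\sigma p . \label{rec}
\end{equation}
The first then becomes $(kp')'=[C-(\mu\sigma)'/m-w\sigma^2]\,p$. We write this as
\begin{equation}
L(\omega)p\equiv-\frac1w(kp')'+V_\omega p=0,\qquad V_\omega=U-(\omega-\beta)^2, \label{pencil}
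\end{equation}
with the real functions
\begin{equation}
\nu=\frac{\mu'}{2mw},\qquad \beta=m\Omega-\nu,\qquad U=\frac{m^2C}A+\frac CG+\frac{\Omega'}G+\nu^2 .
\end{equation}
Conversely, a solution of (\ref{pencil}) defines through (\ref{rec}) and (\ref{lc}) a solution of the first, second and fourth equations in (\ref{lin}). The third follows by differentiating the second, because $m\ne0$.

With $z=A/G$ we have $\mu=z/(z+m^2)$ and $w=A/(z+m^2)$, so
\[
\nu=\frac{z'}{2A}\,\frac m{z+m^2}.
\]
The ratio $z'/A$ is bounded: it is $O(r)$ at the origin and tends to $2$ at infinity. Also $(1+r)^2/(z+1)$ is bounded. Hence $|\nu|\le c_1/m$ and $|\nu|\le c_1m/(1+r)^2$. By (\ref{ids}),
\[
V_\omega-(1-\omega^2)-m^2\frac{1-H^2}\Lambda=\Big(\frac CG-1\Big)+\frac{\Omega'}G+2m\omega\Omega-2\nu\sigma ,
\]
and therefore
\begin{equation}
\Big|V_\omega-(1-\omega^2)-m^2\,\frac{1-H^2}\Lambda\Big|\le\frac{c_2\,m\,(1+|\omega|)}{(1+r)^2}. \label{V}
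\end{equation}

Let ${\cal K}=L^2((0,\infty),w\,dr)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let ${\cal V}$ be the space of $p\in{\cal K}$ with $\int k|p'|^2dr<\infty$. We define $L(\omega)$ through the closed form
\[
\ell_\omega(p,\tilde p)=\int_0^\infty\big(kp'\,\overline{\tilde p'}+wV_\omega\,p\,\overline{\tilde p}\big)\,dr\qquad\text{on }{\cal V}.
\]
For fixed $m$, both $k$ and $w$ are comparable to $r^2$ on any interval $(0,R)$. There ${\cal V}$ is the space of radial $H^1$ functions in a three-dimensional ball, so the restriction ${\cal V}\to L^2((0,R),w\,dr)$ is compact. For real $\omega$, the operator $L(\omega)$ is thus self-adjoint and bounded below, and by (\ref{V}) its essential spectrum lies in $[1-\omega^2,\infty)$. We call $\omega$ an \emph{eigenfrequency} if $L(\omega)p=0$ for some nonzero $p\in{\cal V}$.

\medskip\noindent\emph{Behaviour of eigenfunctions.} Near the origin, $(kp')'=wV_\omega p$ is integrable, so $kp'$ has a limit. The limit is zero, because $|kp'|^2/k$ is integrable while $1/k$ is not. The Cauchy-Schwarz inequality gives $kp'=O(r^{3/2})$, so $p$ is bounded. Integrating the equation once more gives $p'=O(r)$. Then (\ref{rec}) and (\ref{lc}) yield
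\begin{equation}
p,\eta=O(1),\qquad f,\chi=O(r^2),\qquad \psi=O(r^3). \label{reg}
\end{equation}
The constant Wronskian $k(p_1p_2'-p_2p_1')$ of two eigenfunctions vanishes at the origin. Each eigenspace is therefore one-dimensional.

At infinity, $w/k-1$ and $k-r/(r^2+m^2)$ are exponentially small with their derivatives. So $u=\sqrt k\,p$ satisfies $u''=[1-\omega^2+O(r^{-2})]u$, and $p\in{\cal K}$ requires $u\in L^2$. For $\omega^2\ne1$, this equation has a basis of solutions that are asymptotic, with their derivatives, to $\exp(\pm\sqrt{1-\omega^2}\,r)$ \cite{CL}. Consequently there is no real eigenfrequency with $|\omega|>1$. An eigenfunction with non-real $\omega$ decays exponentially, and by (\ref{reg}) it satisfies (\ref{norm}).

The equation for $\bar\omega$ is the complex conjugate of the equation for $\omega$. To obtain a growing mode, it is thus enough to find one non-real eigenfrequency.

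\medskip\noindent\emph{Eigenfrequencies in the mass gap.} Let $\omega\in[-1,1]$ be an eigenfrequency, and define $r_1$ by $H(r_1)=1/2$. By (\ref{V}) and $\Lambda\le r^2+Q^2$, we have for large $m$
\[
V_\omega\ge\frac{c_3m^2}{(1+r)^2}\quad(r\ge r_1),\qquad V_\omega\ge-c_4m^2\quad(r\le r_1).
\]
Take $g=1+\min(r,R)$ with $R>r_1$. The real part of $\ell_\omega(p,g^2p)=0$ gives
\[
\ell_\omega(gp,gp)=\int_0^\infty kg'^2|p|^2dr\le\|p\|^2 .
\]
Dropping the derivative term on the left and letting $R\to\infty$, we obtain
\[
c_3m^2\int_{r_1}^\infty w|p|^2dr\le c_4m^2(1+r_1)^2\int_0^{r_1}w|p|^2dr+\|p\|^2 .
\]
Once $c_3m^2\ge2$, this implies
\begin{equation}
\int_0^{r_1}w|p|^2dr\ge c_5\|p\|^2 . \label{loc}
\end{equation}
The function $\Omega$ is positive, and it is at least some $c_6$ on $[0,r_1]$. Hence, for large $m$,
\begin{equation}
\langle(\beta-\omega)p,p\rangle\ge\big(c_5c_6m-c_1/m-1\big)\|p\|^2>0 . \label{sign}
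\end{equation}

For each such $m$, there are only finitely many eigenfrequencies in $[-1,1]$. Suppose instead that distinct eigenfrequencies $\omega_j$ converge to $\omega_*$, with eigenfunctions of norm $\|p_j\|=1$. The $p_j$ are bounded in ${\cal V}$, so a subsequence converges weakly to some $p_*$. By (\ref{loc}) and local compactness $p_*\ne0$, and $L(\omega_*)p_*=0$. Subtracting $\ell_{\omega_*}(p_j,p_*)=0$ from $\ell_{\omega_j}(p_j,p_*)=0$ gives $\langle(\omega_j+\omega_*-2\beta)p_j,p_*\rangle=0$ whenever $\omega_j\ne\omega_*$. In the limit this contradicts (\ref{sign}).

We can therefore choose $\omega_0\in(0,1)$ such that $[\omega_0,1)$ contains no eigenfrequency. The operator $L_0=L(\omega_0)$ then has a bounded inverse and a finite number $n$ of negative eigenvalues.

\medskip\noindent\emph{Negative directions.} Here we use the assumption $q>q_c$. Fix two nonzero smooth functions with disjoint compact supports in $(0,r_e)$. On these supports $(1-H^2)/\Lambda\le-c_7$. For either function $\varphi$, the bound (\ref{V}) and $k\le w$ give
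\[
\ell_{\omega_0}(\varphi,\varphi)\le\int w\Big[|\varphi'|^2+(1+2c_2m-c_7m^2)|\varphi|^2\Big]dr .
\]
Since $m^2w\to A$ uniformly on the supports, the right-hand side is negative for all large $m$, whatever the choice of $\omega_0$. Thus $n\ge2$.

\medskip\noindent\emph{A non-real eigenfrequency.} Equip ${\cal V}\oplus{\cal K}$ with the Hermitian form
\begin{equation}
[(p,v),(\tilde p,\tilde v)]=\ell_{\omega_0}(p,\tilde p)+\langle v,\tilde v\rangle .
\end{equation}
This is a Pontryagin space with $n$ negative squares, that is, the orthogonal sum of a Hilbert space and an $n$-dimensional negative definite space. Pontryagin's theorem \cite{Pontryagin} states that a bounded operator on such a space, symmetric with respect to the form, has an $n$-dimensional invariant subspace on which $[x,x]\le0$.

With the bounded real function $M=2(\omega_0-\beta)$, we have $L(\omega_0+\lambda)=L_0-\lambda M-\lambda^2$. The operator
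\begin{equation}
{\cal R}(p,v)=\big(L_0^{-1}(v+Mp),\ p\big)
\end{equation}
is bounded and injective. It is symmetric, because
\[
[{\cal R}(p,v),(\tilde p,\tilde v)]=\langle v,\tilde p\rangle+\langle p,\tilde v\rangle+\langle Mp,\tilde p\rangle .
\]
Its eigenvectors with eigenvalue $1/\lambda$ are exactly the vectors $x=(p,\lambda p)$ with $L(\omega)p=0$, where $\omega=\omega_0+\lambda$. For real $\omega$ they satisfy
\begin{equation}
[x,x]=\lambda[{\cal R}x,x]=-2(\omega-\omega_0)\,\langle(\beta-\omega)p,p\rangle . \label{krein}
\end{equation}

Suppose that all eigenfrequencies are real, and hence lie in $[-1,1]$. Let $x$ be an eigenvector of ${\cal R}$ in Pontryagin's subspace. Since $[x,x]\le0$, equations (\ref{sign}) and (\ref{krein}) force $\omega>\omega_0$ and $[x,x]<0$. By the choice of $\omega_0$, this means $\omega=1$.

So ${\cal R}$ has a single eigenvalue $1/\lambda$ on the subspace, with a one-dimensional eigenspace. As $n\ge2$, there is a vector $y$ with $({\cal R}-1/\lambda)y=x$. But then
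\[
[x,x]=[y,({\cal R}-1/\lambda)x]=0,
\]
which is a contradiction. A non-real eigenfrequency therefore exists.

By (\ref{reg}), the resulting perturbations $\delta{\bf E}$, $\delta B$ and $\delta H$ are bounded, and $\delta{\bf D}=O(1/r)$ like the static field. The flux of $\delta{\bf D}$ through a circle about the origin is zero, because $m\ne0$. The linearized equations therefore hold across the origin, as distributions, with no additional source. Together with the previous subsection, this proves the following.

\medskip\noindent\textbf{Theorem 2.} \emph{If $0<|q|\le q_c$, the radial solution is the unique minimizer of the energy among all configurations with charge $q$ at the origin, and it has no growing mode. If $|q|>q_c$, there is an integer $m_0(q)$ such that the radial solution has an exponentially growing mode for every $m\ge m_0(q)$.}

\section{Final Remarks}

The magnetostatic field found in \cite{AGHV} exists and is unique for every charge, but it is stable only up to $q_c$. The condition $H(0)=b$, which was used there to estimate $b$, selects one member of the family. That member is the last stable one.

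The threshold has a simple interpretation. In (\ref{pencil}), short waves are dragged around the charge with angular speed $\Omega$, and they propagate relative to this flow with angular speed $\sqrt{C/A}$. By (\ref{ids}), the dragging is the faster of the two exactly where $|H|>b$, or equivalently where $|{\bf E}|>b$. This disc is an ergoregion for the perturbations. Waves of negative energy confined in it grow by radiating positive energy to infinity. By rotational symmetry, modes with $m\ge2$ exert no force on the charge at first order, so the instability is not an effect of holding the charge fixed.

Some questions remain open. We have bounded $q_c$ but have no closed form for it. The instability is proved for the linearized equations, with no estimate of its rate, and its nonlinear end state is unknown. Above $q_c$ the static equation changes type at $r=r_e$, and our uniqueness theorem does not exclude static solutions without rotational symmetry.

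\end{document}
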